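\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\action}{\bullet}
\newcommand{\cX}{\mathcal X}
\newcommand{\sD}{\mathscr D}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}

\theoremstyle{plain}
\newtheorem{BigThm}{Theorem}
\renewcommand{\theBigThm}{\Alph{BigThm}}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
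\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsubsection}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Reduced Rapoport-Zink spaces for spinor groups]{Reduced Rapoport-Zink spaces for spinor groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard and Pappas determined the reduced scheme underlying the basic Rapoport-Zink space for a group of spinor similitudes. We give a short proof of their theorem. On each stratum the Hodge filtration can be recovered from the special endomorphisms, and so classical Grothendieck-Messing theory embeds the stratum in a flag variety. The argument does not use integral models of Shimura varieties, deformation theory with $G$-structure, displays, or the theory of Deligne-Lusztig varieties.
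\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Rapoport-Zink formal scheme that uniformizes the supersingular locus of a $\GSpin$ Shimura variety at an odd prime of good reduction. The main result of Howard and Pappas \cite{HP} describes its underlying reduced scheme: the connected components, the irreducible components, and their intersections.

This formal scheme is in general not of PEL type, and the existing proofs rely on the finer theory of Rapoport-Zink spaces of Hodge type. Our aim is to deduce the theorem from linear algebra and classical facts about $p$-divisible groups without extra structure. We first state the result, and then compare our argument with the earlier ones.

\subsection{Spinor similitude Rapoport-Zink spaces}

\subsubsection{}\label{sss:datum}
Let $p$ be an odd prime, $k=\bar\F_p$, $W=W(k)$ and $K=W[1/p]$, with Frobenius $\sigma$. Let $(V,Q)$ be a quadratic space of rank $n\ge3$ over $\Z_p$ that is self-dual for the form $[x,y]=Q(x+y)-Q(x)-Q(y)$. Write $C$ for its Clifford algebra. The group $G=\GSpin(V)$ acts on $C$ by left multiplication, and on $D=\Hom(C,\Z_p)$ by the contragredient action.

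Choose a basis $x_1,\dots,x_n$ of $V$ such that $Q(x_1)=Q(x_2)=0$ and $[x_1,x_2]=1$, all other pairs of distinct basis vectors being orthogonal. Put
\[
\mu(t)=t^{-1}x_1x_2+x_2x_1,\qquad b=x_3(p^{-1}x_1+x_2)\in G(\Q_p).
\]
The operator $b\circ\sigma$ is denoted $F$ on $D_K$ and $\Phi$ on $V_K$. Let $X_0$ be the $p$-divisible group over $k$ with contravariant Dieudonn\'e module $(D_W,F)$. A vector $v$ acts on $D_K$ by $(vf)(c)=f(vc)$, and in this way the $\Q_p$-quadratic space $V_K^\Phi$ of $\Phi$-fixed vectors acts on $X_0$ by quasi-endomorphisms.

\subsubsection{}\label{sss:RZ}
Let $\RZ(X_0)$ be the formal $W$-scheme of \cite{RZ} that classifies $p$-divisible groups $X$ with a quasi-isogeny $\rho:X_0\dashrightarrow X$ modulo $p$. Its $k$-points are the lattices $M\subset D_K$ with $pM\subset FM\subset M$. Among them is the affine Deligne-Lusztig set
\begin{equation}\label{ADL}
\cX=\{\,gD_W \;:\; g\in G(K),\ g^{-1}b\sigma(g)\in G(W)\mu(p)G(W)\,\}.
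\end{equation}
The $\GSpin$ Rapoport-Zink space, constructed by Kim \cite[Theorem 4.9.1]{Kim} and by Howard and Pappas, is a closed formal subscheme $\RZ\subset\RZ(X_0)$ with $\RZ(k)=\cX$. It is stable under the group $J_b(\Q_p)=\{g\in G(K):gb=b\sigma(g)\}$.

In this paper $\RZ$ may be \emph{any} closed formal subscheme with these two properties. The works just cited serve only to name the object in the theorem. In particular, we will prove directly that $\cX$ is closed, so that $\RZ^\red$ is constructed along the way.

For $\ell\in\Z$, let $\RZ^{(\ell)}\subset\RZ$ be the open and closed locus where $\rho$ has height $-2^{n-1}\ell$. This agrees with the definition by polarizations in \cite{HP}.

\subsubsection{}\label{sss:vertex}
A $\Z_p$-lattice $\Lambda\subset V_K^\Phi$ is a \emph{vertex lattice} if $p\Lambda\subset\Lambda^\vee\subset\Lambda$. The form $pQ$ is then nondegenerate on the $\F_p$-vector space $\Omega_0=\Lambda/\Lambda^\vee$, whose dimension $t_\Lambda$ is the \emph{type} of $\Lambda$. We will see that the type is even, and that its largest value is
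\[
t_{\max}=\begin{cases}
n-2&\text{if $n$ is even and }\det(V)=(-1)^{n/2},\\
n-1&\text{if $n$ is odd,}\\
n&\text{if $n$ is even and }\det(V)\ne(-1)^{n/2},
\end{cases}
\]
where determinants are taken modulo squares. Set $\Omega=\Omega_0\otimes k$, with Frobenius $\Phi=\mathrm{id}\otimes\sigma$, and let $S_\Lambda$ be the reduced subscheme of the orthogonal Grassmannian with
\[
S_\Lambda(k)=\{\text{Lagrangians }\sL\subset\Omega\;:\;\dim(\sL+\Phi\sL)=t_\Lambda/2+1\}.
\]
Finally, let $\RZ_\Lambda\subset\RZ$ be the closed formal subscheme over which $\rho\Lambda^\vee\rho^{-1}\subset\End(X)$, and put $\RZ_\Lambda^{(\ell)}=\RZ_\Lambda\cap\RZ^{(\ell)}$.

The following statement comprises Theorems C and D of \cite{HP}, together with their Theorems 6.3.1 and 6.4.1.

\begin{BigThm}[Howard-Pappas]\label{main}
We have $\RZ=\bigsqcup_{\ell\in\Z}\RZ^{(\ell)}$, and the following hold.
\begin{enumerate}
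\item Every $\RZ^{(\ell)}$ is connected, and $\RZ^{(\ell)}\cong\RZ^{(\ell+1)}$.
\item For any vertex lattice $\Lambda$, the scheme $S_\Lambda$ has exactly two connected components $S_\Lambda^\pm$. They are isomorphic, smooth, and projective of dimension $t_\Lambda/2-1$, and
\[
p^\Z\backslash\RZ_\Lambda^\red\cong S_\Lambda,\qquad \RZ_\Lambda^{(\ell),\red}\cong S_\Lambda^\pm .
\]
\item For vertex lattices $\Lambda_1$ and $\Lambda_2$, the set $\RZ_{\Lambda_1}(k)\cap\RZ_{\Lambda_2}(k)$ equals $\RZ_{\Lambda_1\cap\Lambda_2}(k)$ if $\Lambda_1\cap\Lambda_2$ is a vertex lattice, and is empty otherwise.
\item The rule $\Lambda\mapsto\RZ_\Lambda^{(\ell),\red}$ is a bijection from the vertex lattices of type $t_{\max}$ to the irreducible components of $\RZ^{(\ell),\red}$. The irreducible components of $\RZ^\red$ are all isomorphic, and are smooth of dimension $t_{\max}/2-1$.
\end{enumerate}
\end{BigThm}

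\subsection{Earlier work and the method of proof}

\subsubsection{}
The hard part of Theorem \ref{main} is that (ii) holds for schemes, and not just for their perfections. Up to perfection there are group-theoretic descriptions of this kind; see \cite{Zhu,GHN}.

Howard and Pappas construct a morphism $p^\Z\backslash\RZ_\Lambda^\red\to S_\Lambda$ and show that it is birational. To do so they compute the points of $\RZ$ over imperfect fields \cite[Theorem B]{HP}, using its moduli description by crystalline tensors, Zink's windows over Cohen rings, and a theorem of Nisnevich on torsors.

A second method is to compare tangent spaces. It has been used for PEL moduli problems by G\"ortz and Yu \cite{GY}, by Liu, Tian, Xiao, Zhang and Zhu \cite{LTXZZ}, and by Fox, Howard and Imai \cite{FHI}. He and Zhou \cite{HZ} apply it to $\GSpin$ spaces with vertex stabilizer level, and theirs is the closest argument to ours. They first determine tangent spaces of the Hodge type space, using the deformation theory that underlies the integral models. Li and Zhu \cite{LZ} likewise rely on the integral models to describe $\RZ(k[\epsilon])$ in their proof that $\RZ_\Lambda$ is reduced.

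\subsubsection{}
Our observation is that the tangent spaces of $\RZ$ need not be known. Let $\Fil\subset\sD$ be the Hodge filtration of the universal $p$-divisible group over $\RZ_\Lambda^\red$. The space $\Omega$ acts on $\sD$, and we let $\sH\subset\Omega\otimes\co$ be the annihilator of $\Fil$. Then
\[
\Fil=\sH\cdot\sD .
\]
As the base is reduced, this can be checked on $k$-points, where it comes down to the relation $w^2=p$ for a vector $w$ with $Q(w)=p$. It follows that a tangent vector that does not move $\sH$ does not move $\Fil$. Such a vector is zero, by Grothendieck-Messing theory in the ambient space $\RZ(X_0)$.

The remaining steps also become shorter. Keeping track of the grading of $C$ lets us treat even and odd $n$ together, and cut out $\RZ_\Lambda^\red$ by a rank condition. The possible types are read off from Springer's residue forms. A single lemma on chains of lattices gives the connectedness of both $\RZ^{(\ell)}$ and $S_\Lambda^\pm$, the latter being quoted in \cite{HP} from \cite{HP14}.

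\subsubsection{}
Several ingredients are taken from earlier work, although we include their proofs. The parametrization of points by special lattices, the first identity in (\ref{hodge}), the bundles $\sK$ and $\sH$ of \S\ref{ss:comparison}, and the use of an order to prove projectivity all come from \cite{HP}. That a Kuga-Satake Hodge filtration is the image of an isotropic vector is well known; see for example \cite{MP}. Proposition \ref{prop:special} is the lemma of Vollaard \cite{Vo} and of Rapoport, Terstiege and Wilson \cite{RTW}. The variety $S_\Lambda$ is Ogus's space of characteristic subspaces \cite{Og}, and we prove its smoothness by the transversality argument of \cite{DL}. The proof of connectedness combines Kneser's method of neighbors \cite{Kn} with a passage to the boundary in the style of Oort \cite{Oo}.

We say nothing about the non-reduced structure of $\RZ$, and we do not revisit the general construction and uniformization theorems in the first part of \cite{HP}.

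\subsection{Organization and contents}
In \S\ref{s:clifford} we list the standard results that we use, and describe the points of $\cX$ and their Hodge filtrations. The necessary facts about lattices in $V_K$ and about $S_\Lambda$ are proved in \S\ref{s:lattices}. In \S\ref{s:structure} we construct the strata, identify them, and deduce Theorem \ref{main}.

\subsection{Notation and conventions}
Lattices have full rank, and $L^\vee$ is the dual of $L$ under $[\,,]$. Since $p$ is odd, every lattice in a quadratic space over $\Q_p$ or $K$ has an orthogonal basis. For lattices $M$ and $M'$ in the same space we put
\[
[M:M']=\mathrm{length}\big(M/(M\cap M')\big)-\mathrm{length}\big(M'/(M\cap M')\big).
\]

\section{Dieudonn\'e lattices in the Clifford algebra}\label{s:clifford}

\subsection{Preliminaries}

For a $p$-divisible group $X$ over a $k$-scheme, let $\sD(X)$ be the vector bundle obtained by evaluating the contravariant Dieudonn\'e crystal on the base, and let $\Fil(X)\subset\sD(X)$ be the Hodge filtration. It is a subbundle.

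\subsubsection{}\label{sss:RZfacts}
The scheme $\RZ(X_0)^\red$ is locally of finite type over $k$ \cite[Theorem 2.16]{RZ}. At a $k$-point $M$, the height of $\rho$ is $[D_W:M]$, and
\[
\sD(X)=M/pM,\qquad \Fil(X)=M_1/pM,\qquad\text{where }M_1=pF^{-1}M .
\]
An automorphism $\gamma$ of the isocrystal $D_K$ acts on $\RZ(X_0)$ by changing $\rho$, and sends $M$ to $\gamma M$.

The locus where a given quasi-isogeny is an isogeny is a closed subscheme of the base \cite[Proposition 2.9]{RZ}. The locus in $\RZ(X_0)^\red$ where $p^r\rho$ is an isogeny of a given height $h$ is projective, as it is the reduced subscheme of the scheme of subgroups of order $p^h$ in $X_0[p^h]$ \cite[2.22]{RZ}.

\subsubsection{}\label{sss:GM}
Let $X$ be a $p$-divisible group over $k[\epsilon]$, where $\epsilon^2=0$, and let $\bar X$ be its reduction. The crystal provides an isomorphism
\[
\sD(X)\iso\sD(\bar X)\otimes_kk[\epsilon],
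\]
functorial in $X$. If it carries $\Fil(X)$ to $\Fil(\bar X)\otimes_kk[\epsilon]$, then $X$ is the trivial deformation of $\bar X$ \cite[V.1.6]{Me}. Since quasi-isogenies lift uniquely, a tangent vector $(X,\rho)$ to $\RZ(X_0)$ with this property is zero.

\subsubsection{}\label{sss:AG}
We will use two facts about schemes locally of finite type over $k$. A proper morphism that is injective on $k$-points and on tangent vectors is a closed immersion. On a reduced scheme, if a map of vector bundles has the same rank at all $k$-points, then its kernel and image are subbundles whose formation commutes with base change.

\subsection{Clifford lattices}

\subsubsection{}\label{sss:clifford}
We will replace $D$ by $C$. Let $c\mapsto c^*$ be the anti-automorphism of $C$ that fixes $V$, so that the spinor similitude is $\eta(g)=g^*g$. The monomials in an orthogonal basis of $V$ form a basis of $C$; let $\tau(c)$ be the coefficient of $1$ in $c$. Sending $a$ to the functional $c\mapsto\tau(a^*c)$ is an isomorphism $C\iso D$, which from now on we treat as an identification.

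A vector $v$ then acts by left multiplication by $v$, and $g\in G$ acts by left multiplication by $g'=(g^*)^{-1}=\eta(g)^{-1}g$. The map $g\mapsto g'$ is an involution of $G$. Put
\[
w=x_1+px_2,\qquad\text{so that}\quad w^2=p .
\]
We have $b'=x_3^{-1}w$ and $\mu(p)'=w(x_1+x_2)$, and $x_1+x_2$ is a unit of $C$. Thus
\[
F(c)=x_3^{-1}w\,\sigma(c),\qquad F(xc)=\Phi(x)F(c)\qquad(c\in C_K,\ x\in V_K).
\]
By (\ref{ADL}), a lattice $M$ lies in $\cX$ exactly when $(M,FM)$ is in the $G(K)$-orbit of $(D_W,\mu(p)D_W)$. In terms of multiplication in $C_K$, which is what juxtaposition will mean from here on, this says
\begin{equation}\label{ADL2}
M\in\cX\iff (M,FM)=(gC_W,\,gwC_W)\ \text{ for some }g\in G(K).
\end{equation}

\subsubsection{}\label{sss:reflections}
Write $u\action x=uxu^{-1}$. If $v\in V_K$ and $Q(v)\neq0$, then $x\mapsto -v\action x$ is the reflection in $v$. By the Cartan-Dieudonn\'e theorem, $G(K)\to\SO(V_K)$ is therefore surjective, and every element of $G(K)$ is a product of vectors. We have $w\action x_1=px_2$ and $w\action x_2=p^{-1}x_1$, so
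\begin{equation}\label{standard neighbor}
w\action V_W=\mathrm{Span}_W\{p^{-1}x_1,\,px_2,\,x_3,\dots,x_n\}.
\end{equation}
We note also that two linearly independent vectors of $V_k$ have nonzero product in $C_k$.

\begin{definition}
Two self-dual lattices $L,L'\subset V_K$ are \emph{neighbors} if $(L+L')/L$ has length $1$. By duality, this relation is symmetric. A self-dual lattice $L$ is \emph{special} if $L$ and $\Phi L$ are neighbors.
\end{definition}

\begin{lemma}\label{lem:transitive}
The group $G(K)$ acts transitively on the self-dual lattices in $V_K$, and on the ordered pairs of neighbors.
\end{lemma}

\begin{proof}
The reflection in $x_3$ preserves both $V_W$ and its neighbor $w\action V_W$, so it is enough to prove this for the full orthogonal group. Every unit of $W$ is a square, and hence all self-dual $W$-lattices of a given rank are isometric. This proves the first claim.

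Let $L$ and $L'$ be neighbors, and choose $y\in L'\smallsetminus L$ and $z\in L\smallsetminus L'$. Then $py,pz\in L\cap L'$. As $L'\subset L+Wy$ and $z\notin L'^\vee$, the pairing $[py,z]$ is a unit. By Hensel's lemma we can make $y$ isotropic by adding a multiple of $pz$, and then make $z$ isotropic by adding a multiple of $py$. Rescale so that $[py,z]=1$. There are then orthogonal decompositions
\[
L=(Wpy+Wz)\oplus N,\qquad L'=(Wy+Wpz)\oplus N'.
\]
Since $N$ pairs integrally with $L+Wy\supset L'$, we have $N\subset N'$, and by symmetry $N=N'$. Send $x_1\mapsto py$ and $x_2\mapsto z$, and map the span of $x_3,\dots,x_n$ isometrically onto $N$. By (\ref{standard neighbor}), this carries $(V_W,w\action V_W)$ to $(L,L')$.
\end{proof}

\begin{definition}
Let $\alpha$ be the automorphism of the algebra $C$ that is $-1$ on $V$. A \emph{Clifford lattice} is a $W$-lattice $M\subset C_K$ that is stable under $\alpha$ and under right multiplication by $V$. For such a lattice, put
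\[
L(M)=\{x\in V_K:xM\subset M\},\qquad \ell(M)=2^{1-n}[M:C_W].
\]
\end{definition}

The relation $x^2=Q(x)$ shows that $L(M)\subset L(M)^\vee$. Clearly $L(C_W)=V_W$. If $v\in V_K$ has $Q(v)\ne0$, then $vM$ and $F^{\pm1}M$ are again Clifford lattices, and
\begin{equation}\label{rules}
\begin{aligned}
L(vM)&=v\action L(M), &\qquad \ell(vM)&=\ell(M)-\ord_pQ(v),\\
L(FM)&=\Phi L(M), & \ell(FM)&=\ell(M)-1,\\
L(pM)&=L(M), & \ell(pM)&=\ell(M)-2 .
\end{aligned}
\end{equation}
The formula for $\ell(vM)$ follows by taking determinants in $v^2=Q(v)$.

\begin{lemma}\label{lem:clifford}\
\begin{enumerate}
\item Let $L=g\action V_W$ with $g\in G(K)$. The Clifford lattices $M$ with $L(M)=L$ are the lattices $p^agC_W$ with $a\in\Z$. They satisfy $\ell(M)\in\Z$.
\item Let $A\subset V_K$ be a lattice, and let $\ell\in\Z$. There is an $r$ such that every Clifford lattice $M$ with $A\subset L(M)$ and $\ell(M)=\ell$ is contained in $p^{-r}C_W$.
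\end{enumerate}
\end{lemma}

\begin{proof}
We claim that the $W$-algebra $E=\End_W(C_W)$ is generated by $\alpha$ and the left and right multiplications by $V_W$. Choose an orthogonal basis $e_1,\dots,e_n$ of $V_W$ with $e_i^2=1$, and let $e_I$, for $I\subset\{1,\dots,n\}$, be the monomial basis of $C_W$. The operator $c\mapsto e_i\alpha(c)e_i$ multiplies $e_I$ by $-1$ if $i\in I$, and by $1$ otherwise. Since $p$ is odd, these operators generate the projections onto all the lines $We_I$. The left multiplications by monomials permute these lines transitively, and the claim follows.

If $L(M)=g\action V_W$, then $g^{-1}M$ is stable under $E$, and so equals $p^aC_W$ for some $a$. The rest of (i) follows from (\ref{rules}).

For (ii), consider the $W$-algebra generated by $\alpha$, the right multiplications by $V$, and the left multiplications by $A$. By the claim it contains $p^mE$ for some $m$, and it preserves $M$. Writing $EM=p^aC_W$, we get
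\[
p^{a+m}C_W\subset M\subset p^aC_W .
\]
The first inclusion gives $a\ge-m-\ell/2$, and the second then gives the required bound.
\end{proof}

\subsection{Points and their Hodge filtrations}

\begin{proposition}\label{prop:pairs}
Let $M$ and $M'$ be Clifford lattices such that $L=L(M)$ and $L'=L(M')$ are self-dual and $\ell(M')=\ell(M)-1$. The following conditions are equivalent:
\begin{enumerate}
\item $pM\subset M'\subset M$;
\item $L$ and $L'$ are neighbors;
\item $(M,M')=(gC_W,gwC_W)$ for some $g\in G(K)$.
\end{enumerate}
If they hold, then $L+L'=\{x\in V_K:xM'\subset M\}$ and $M'=p(L+L')\cdot M$.
\end{proposition}

\begin{proof}
Assume (i). By Lemmas \ref{lem:transitive} and \ref{lem:clifford} we may suppose that $M=C_W$, so that $p\in M'$. For $y,y'\in L'$, the elements $py$ and $pyy'$ lie in $M'\subset C_W$. Hence $pL'\subset V_W$ and $(py)(py')\in pC_W$. It follows that the image of $pL'$ in $V_k$, which is isomorphic to $(L+L')/L$, has dimension at most $1$. If it were zero we would have $L=L'$, and Lemma \ref{lem:clifford} would make $\ell(M)-\ell(M')$ even. This proves (ii).

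Assume (ii), and choose $g\in G(K)$ carrying $(V_W,w\action V_W)$ to $(L,L')$. After multiplying $g$ by a power of $p$, we have $M=gC_W$. The Clifford lattices $M'$ and $gwC_W$ then have the same invariants $L(\cdot)$ and $\ell(\cdot)$, so they are equal by Lemma \ref{lem:clifford}. This proves (iii), and (iii) implies (i) because $w^2=p$.

For the last assertion we may take $M=C_W$ and $M'=wC_W$, so that
\[
L+L'=V_W+Wp^{-1}w .
\]
Then $p(L+L')\cdot C_W=pC_W+wC_W=wC_W$, and $(L+L')w\subset C_W$. Conversely, suppose that $x\in V_K$ satisfies $xw\in C_W$. Then $px=xw^2$ lies in $V_W$, and $(px)w$ vanishes in $C_k$. So $px$ is a multiple of $w$ modulo $pV_W$, which means that $x\in L+L'$.
\end{proof}

\begin{corollary}\label{cor:points}
The set $\cX$ consists of the Clifford lattices $M$ such that $pM\subset FM\subset M$ and $L(M)$ is self-dual. The map $M\mapsto L(M)$ induces a bijection
\[
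p^\Z\backslash\cX\iso\{\text{special lattices in }V_K\}.
\]
For $M\in\cX$, the lattice $H(M)=L(M)+\Phi^{-1}L(M)$ and the lattice $M_1=pF^{-1}M$ determine each other by the rules
\begin{equation}\label{hodge}
H(M)=\{x\in V_K:xM_1\subset M\},\qquad M_1=pH(M)\cdot M .
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:pairs} to the pair $(M,FM)$, and use (\ref{ADL2}). This gives the first claim, and also shows that a Clifford lattice $M$ lies in $\cX$ if and only if $L(M)$ is special. The bijection now follows from Lemmas \ref{lem:transitive} and \ref{lem:clifford}. To obtain (\ref{hodge}), apply the proposition to the pair $(M,M_1)$, noting that $L(M_1)=\Phi^{-1}L(M)$ and $\ell(M_1)=\ell(M)-1$.
\end{proof}

\section{Vertex lattices and special lattices}\label{s:lattices}

\subsection{Vertex lattices}

\subsubsection{}\label{sss:moves}
There are two ways to modify a vertex lattice $\Lambda$ by a vector $x\in V_K^\Phi$. Both are immediate from the definition.
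\begin{itemize}
\item[(a)] If $x\in\Lambda\smallsetminus\Lambda^\vee$ and $Q(x)\in\Z_p$, then $(\Lambda^\vee+\Z_px)^\vee\subset\Lambda$ is a vertex lattice of type $t_\Lambda-2$.
\item[(b)] If $x\in p^{-1}\Lambda^\vee\smallsetminus\Lambda$ and $pQ(x)\in\Z_p$, then $\Lambda+\Z_px\supset\Lambda$ is a vertex lattice of type $t_\Lambda+2$.
\end{itemize}
A vector as in (a) exists if and only if $(\Lambda/\Lambda^\vee,pQ)$ is isotropic. A vector as in (b) exists if and only if $(\Lambda^\vee/p\Lambda,Q)$ is isotropic.

Note also that a proper inclusion of vertex lattices strictly increases the type, and that a lattice lying between two vertex lattices is itself a vertex lattice.

\begin{proposition}\label{prop:types}
The space $V_K^\Phi$ spans $V_K$, and it contains vertex lattices. If $\Lambda$ is one of them, then $\Omega_0$ is Witt equivalent to the anisotropic plane over $\F_p$. The type $t_\Lambda$ is even, with $2\le t_\Lambda\le t_{\max}$. Moreover, $\Lambda$ contains a vertex lattice of type $2$ and is contained in one of type $t_{\max}$.
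\end{proposition}

\begin{proof}
Choose $\delta\in W^\times$ with $\sigma(\delta)=-\delta$. Then $u=\delta^2$ is a nonsquare in $\Z_p^\times$. The element $b$ acts on $V_K$ as the product of the reflections in $x_3$ and $w$. Hence
\[
\delta w,\quad x_1-px_2,\quad \delta x_3,\quad x_4,\ \dots,\ x_n
\]
is a $\Phi$-fixed orthogonal basis of $V_K$. The dual of its $\Z_p$-span is a vertex lattice, and
\[
V_K^\Phi\cong p\,\langle u,-1\rangle\oplus q,\qquad q=\langle uQ(x_3),Q(x_4),\dots,Q(x_n)\rangle .
\]

Springer's theorem \cite[Ch.~VI, \S1]{Lam} states that if a quadratic space over $\Q_p$ is written as $pq_1\oplus q_2$, with $q_1$ and $q_2$ diagonal forms having unit coefficients, then the Witt classes of their reductions modulo $p$ depend only on the space. Apply this to an orthogonal basis of $\Lambda^\vee$. We find that $\Lambda/\Lambda^\vee$ is Witt equivalent to the anisotropic plane $\langle u,-1\rangle$, and that $\Lambda^\vee/p\Lambda$ is Witt equivalent to the reduction $\bar q$ of $q$.

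If $n$ is odd, the anisotropic part of $\bar q$ has dimension $1$. If $n$ is even, then $\det(q)=-u\det(V)$ modulo squares, and so $\bar q$ is hyperbolic exactly when $\det(V)\ne(-1)^{n/2}$. In every case, the anisotropic part of $\bar q$ has dimension $n-t_{\max}$.

Since $\Lambda^\vee/p\Lambda$ has dimension $n-t_\Lambda$, we conclude that $t_\Lambda$ is even and lies between $2$ and $t_{\max}$. We can apply (a) as long as $t_\Lambda>2$, and (b) as long as $t_\Lambda<t_{\max}$.
\end{proof}

\begin{lemma}\label{lem:chain}
Any two vertex lattices $\Lambda$ and $\Lambda'$ of type $2$ are joined by a chain
\[
\Lambda=\Lambda_0\subset\Lambda_1\supset\Lambda_2\subset\dots\supset\Lambda_{2s}=\Lambda'
\]
of vertex lattices, alternately of types $2$ and $4$, all contained in $\Lambda+\Lambda'$.
\end{lemma}

\begin{proof}
We use induction on $[\Lambda+\Lambda':\Lambda']$. If $\Lambda\ne\Lambda'$ then $\Lambda'^\vee\not\subset\Lambda^\vee$, so there is an $x\in\Lambda'^\vee\smallsetminus\Lambda^\vee$ with $px\in\Lambda^\vee$. As $Q(x)\in\Z_p$ and $\Lambda/\Lambda^\vee$ is anisotropic, we have $x\notin\Lambda$. By (b) and then (a),
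\[
\Lambda_1=\Lambda+\Z_px\quad\text{and}\quad\Lambda_2=(\Lambda_1^\vee+\Z_px)^\vee
\]
are vertex lattices of types $4$ and $2$. Both lie in $\Lambda+\Lambda'$. The vector $x$ pairs integrally with $\Lambda_2$ and with $\Lambda'$, but not with $\Lambda$. Hence $\Lambda_2+\Lambda'\subsetneq\Lambda+\Lambda'$, and the induction hypothesis applies to $\Lambda_2$ and $\Lambda'$.
\end{proof}

\subsection{Special lattices}

\begin{proposition}\label{prop:special}
Let $L$ be a special lattice, and put $L_i=L+\Phi L+\dots+\Phi^iL$. There is a least $d\ge1$ for which $L_d$ is $\Phi$-stable, and the following hold.
\begin{enumerate}
\item The fixed vectors in $L_d$ form a vertex lattice $\Lambda(L)$ of type $2d$, and $\Lambda(L)_W=L_d$.
\item A vertex lattice $\Lambda$ satisfies $\Lambda^\vee\subset L$ if and only if $\Lambda(L)\subset\Lambda$.
\item The lattice $L_{d-1}$ has colength $1$ in $L_d$ and determines $L$. Its $\Phi$-fixed vectors lie in $\Lambda(L)^\vee$.
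\end{enumerate}
\end{proposition}

\begin{proof}
Since $V_K^\Phi$ spans $V_K$, the lattice $L$ lies in some $\Phi$-stable lattice. The chain $L_i$ therefore becomes constant, and $d$ exists. Like any $\Phi$-stable lattice in a slope zero isocrystal, $L_d$ is spanned by its fixed vectors.

For $i<d$, the module $L_{i+1}/L_i$ is a nonzero quotient of $(\Phi^iL+\Phi^{i+1}L)/\Phi^iL$, and so has length $1$. For $1\le i<d$ we have $\Phi L_{i-1}\subset L_i\cap\Phi L_i\subsetneq\Phi L_i$, and comparing lengths gives
\[
\Phi L_{i-1}=L_i\cap\Phi L_i .
\]
By descending induction on $i$, the lattice $L_{d-1}$ determines $L$, and every fixed vector in $L_{d-1}$ lies in $L$. Such a vector lies in each of the self-dual lattices $\Phi^iL$, and so pairs integrally with $L_d$. This proves (iii).

As $p\Lambda(L)\subset L_{d-1}$, we deduce that $p\Lambda(L)\subset\Lambda(L)^\vee$. Both of the inclusions $L_d^\vee\subset L\subset L_d$ have colength $d$, and (i) follows. Finally, $\Lambda^\vee\subset L$ is equivalent to $L\subset\Lambda_W$, and hence to $L_d\subset\Lambda_W$. This is (ii).
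\end{proof}

\subsection{The variety $S_\Lambda$}

\subsubsection{}
Fix a vertex lattice $\Lambda$ of type $2d$, and identify $\Omega=\Lambda_W/\Lambda_W^\vee$. The map $L\mapsto L/\Lambda_W^\vee$ is a bijection from the special lattices containing $\Lambda^\vee$ to $S_\Lambda(k)$.

The Grassmannian $\OGr$ of Lagrangians in $\Omega$ is smooth and projective of dimension $d(d-1)/2$, and has two connected components. It is defined over $\F_p$, and $\sL\mapsto\Phi\sL$ is its Frobenius endomorphism, which has differential zero. Let $\Fl$ be the variety of flags $\sK\subset\sH\subset\Omega$ with $\dim\sK=d$ and $\dim\sH=d+1$.

\begin{proposition}\label{prop:S}
The scheme $S_\Lambda$ is nonempty, smooth, and projective of pure dimension $d-1$. The rule $\sL\mapsto(\Phi\sL\subset\sL+\Phi\sL)$ defines a closed immersion $S_\Lambda\to\Fl$. If $d\le2$, then $S_\Lambda$ has at most two connected components.
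\end{proposition}

\begin{proof}
Let $P\subset\Fl$ be the closed subscheme where $\sK$ is Lagrangian. The map $\pi:P\to\OGr$ given by $\sK$ is a $\mathbb P^{d-1}$-bundle. Over $P$, the quotient $\sH/\sH^\perp$ is a nondegenerate quadratic bundle of rank $2$, and the isotropic line $\sK/\sH^\perp$ has a unique isotropic complement $\sL/\sH^\perp$. The Lagrangian $\sL$ defines a second map $\pi':P\to\OGr$. Since $\sH=\sK+\sL$, the pair $(\pi,\pi')$ is a monomorphism.

Let $S'\subset P$ be the inverse image of the diagonal under
\[
(\pi,\Phi\circ\pi'):P\to\OGr\times\OGr .
\]
The differential of this map is $(\mathrm d\pi,0)$, which is transverse to the diagonal. Thus $S'$ is smooth and projective of pure dimension $d-1$, and $\mathrm d\pi$ vanishes on its tangent spaces. It follows that $\pi'|_{S'}$ is injective on points and on tangent vectors, and so is a closed immersion. Its image is $S_\Lambda$, and its inverse is the map in the statement.

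If $d=1$, then $\Phi$ interchanges the two isotropic lines of $\Omega$, because $\Omega_0$ is anisotropic, and so $S_\Lambda\neq\emptyset$. In general $\Lambda$ contains a vertex lattice $\Lambda'$ of type $2$, and a special lattice containing $\Lambda'^\vee$ also contains $\Lambda^\vee$. Finally, if $d\le2$ then $d-1=\dim\OGr$, so $S_\Lambda$ is a union of connected components of $\OGr$.
\end{proof}

\section{Structure of the reduced Rapoport-Zink space}\label{s:structure}

\subsection{Closed subschemes defined by rank conditions}

For a vertex lattice $\Lambda$, put
\[
\cX_\Lambda=\{M\in\cX:\Lambda^\vee\subset L(M)\}=\{M\in\cX:\Lambda(L(M))\subset\Lambda\}.
\]
This is the set $\RZ_\Lambda(k)$. By Propositions \ref{prop:special} and \ref{prop:types}, the sets $\cX_\Lambda$ with $t_\Lambda=t_{\max}$ cover $\cX$.

\subsubsection{}\label{sss:theta}
Fix $\Lambda$, of type $2d$. The involution $\alpha$, the right multiplications by an orthogonal basis of $V$, and the left multiplications by an orthogonal basis of $\Lambda^\vee$ all commute with $F$. They therefore define quasi-isogenies of $X_0$, and hence of the universal $p$-divisible group $X$. Let $Y_\Lambda\subset\RZ(X_0)^\red$ be the reduced closed subscheme over which they are all isogenies. Its $k$-points are the Clifford lattices $M$ with $pM\subset FM\subset M$ and $\Lambda^\vee\subset L(M)$. For each of them,
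\begin{equation}\label{sandwich}
\Lambda_W^\vee\subset L(M)\subset L(M)^\vee\subset\Lambda_W .
\end{equation}

Write $\Fil\subset\sD$ for the Hodge filtration of $X$ over $Y_\Lambda$. For $x\in\Lambda$, the vector $px\in\Lambda^\vee$ is an endomorphism of $X$, and so acts on $\sD$. If $x\in\Lambda^\vee$ this action is zero, because $p=0$ on $Y_\Lambda$. We obtain a map of vector bundles
\[
\theta:\Omega\otimes_k\co_{Y_\Lambda}\to\underline{\End}(\sD).
\]
At a point $M$, it sends the class of $x\in\Lambda_W$ to multiplication by $px$ on $M/pM$. Its kernel at that point is $L(M)/\Lambda_W^\vee$.

\begin{proposition}\label{prop:closed}
There are reduced closed subschemes $Z_\Lambda\subset Y_\Lambda$ and $Z\subset\RZ(X_0)^\red$ whose sets of $k$-points are $\cX_\Lambda$ and $\cX$. The $Z_\Lambda$ form a locally finite covering of $Z$. For each $\ell\in\Z$, the open and closed subscheme $Z_\Lambda^{(\ell)}\subset Z_\Lambda$ where $\ell(M)=\ell$ is projective, and $Z_\Lambda^{(\ell)}\cong Z_\Lambda^{(\ell-1)}$.
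\end{proposition}

\begin{proof}
By Corollary \ref{cor:points}, a point $M\in Y_\Lambda(k)$ lies in $\cX_\Lambda$ if and only if $L(M)$ is self-dual. By (\ref{sandwich}), this holds if and only if $L(M)/\Lambda_W^\vee$ has dimension at least $d$. So $\cX_\Lambda$ is cut out by the closed condition $\mathrm{rank}(\theta)\le d$. The projectivity of $Z_\Lambda^{(\ell)}$ follows from Lemma \ref{lem:clifford}(ii) and \S\ref{sss:RZfacts}.

On a quasi-compact open subset of $\RZ(X_0)^\red$, there is an $r$ such that $p^r\rho$ and $p^r\rho^{-1}$ are isogenies. Its points satisfy $p^rC_W\subset M\subset p^{-r}C_W$. If one of them lies in $\cX_\Lambda$, then
\[
p^{2r}V_W\subset L(M)\subset\Lambda_W\subset p^{-1}L(M)\subset p^{-2r-1}V_W .
\]
This confines $\Lambda$ between two fixed $\Z_p$-lattices, and leaves finitely many possibilities. The family $Z_\Lambda$ is therefore locally finite, and its union is closed.

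Since $t_\Lambda>0$, an orthogonal basis of $\Lambda^\vee$ contains a vector $v$ with $\ord_pQ(v)=1$. Left multiplication by $v$ commutes with $F$, so it acts on $\RZ(X_0)$. Conjugation by $v$ multiplies each basis vector by $\pm1$, so it preserves $\Lambda^\vee$. By (\ref{rules}) and Corollary \ref{cor:points}, this automorphism carries $Z_\Lambda^{(\ell)}$ onto $Z_\Lambda^{(\ell-1)}$.
\end{proof}

A reduced closed subscheme is determined by its $k$-points, and $\rho$ has height $-2^{n-1}\ell(M)$ at $M$. Hence
\[
\RZ^\red=Z,\qquad \RZ_\Lambda^\red=Z_\Lambda,\qquad \RZ_\Lambda^{(\ell),\red}=Z_\Lambda^{(\ell)} .
\]

\subsection{Comparison of $Z_\Lambda$ and $S_\Lambda$}\label{ss:comparison}

\begin{theorem}\label{thm:comparison}
For every vertex lattice $\Lambda$ and every $\ell\in\Z$ there is an isomorphism
\[
Z_\Lambda^{(\ell)}\sqcup Z_\Lambda^{(\ell+1)}\iso S_\Lambda ,
\]
given on $k$-points by $M\mapsto\Phi^{-1}L(M)/\Lambda_W^\vee$.
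\end{theorem}

\begin{proof}
Let $t_\Lambda=2d$, and write $T$ for the reduced projective scheme on the left. Over $T$, define
\[
\sK=\ker\big(\Omega\otimes\co_T\xrightarrow{\theta}\underline\End(\sD)\big),\qquad
\sH=\ker\big(\Omega\otimes\co_T\xrightarrow{\theta}\underline\Hom(\Fil,\sD)\big).
\]
At a point $M$, the kernels of these two maps are $L(M)/\Lambda_W^\vee$ and, by the first identity in (\ref{hodge}), $H(M)/\Lambda_W^\vee$. Their dimensions are $d$ and $d+1$. So $\sK\subset\sH$ are subbundles, and they define a proper morphism
\[
f:T\to\Fl .
\]
Every $p^\Z$-orbit in $\cX_\Lambda$ meets $T(k)$ exactly once. By Corollary \ref{cor:points}, $f$ therefore maps $T(k)$ bijectively onto the set of flags $\Phi\sL\subset\sL+\Phi\sL$ with $\sL\in S_\Lambda(k)$. Here $\sL=\Phi^{-1}L(M)/\Lambda_W^\vee$.

By the second identity in (\ref{hodge}), the map $\sH\otimes\sD\to\sD$ defined by $\theta$ has image $\Fil$ at every $k$-point. Since $T$ is reduced, this map factors through $\Fil$, and it is then surjective onto $\Fil$. Thus
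\begin{equation}\label{key}
\Fil=\theta(\sH)\cdot\sD
\end{equation}
over $T$, and this remains true after any base change.

Now let $\xi:\Spec(k[\epsilon])\to T$ be a tangent vector at a point $y$, and suppose that $\mathrm df(\xi)=0$. Then $\sH_\xi=\sH_y\otimes k[\epsilon]$. Identify $\sD_\xi=\sD_y\otimes k[\epsilon]$ as in \S\ref{sss:GM}. This identification is functorial, and $\theta$ is defined by endomorphisms of $X$, so $\theta_\xi=\theta_y\otimes1$. By (\ref{key}),
\[
\Fil_\xi=\theta_\xi(\sH_\xi)\cdot\sD_\xi=\big(\theta_y(\sH_y)\cdot\sD_y\big)\otimes k[\epsilon]=\Fil_y\otimes k[\epsilon].
\]
By \S\ref{sss:GM}, $\xi$ is zero as a tangent vector to $\RZ(X_0)$, and hence as a tangent vector to the closed subscheme $T$.

We conclude that $f$ is a closed immersion. By Proposition \ref{prop:S}, both $T$ and $S_\Lambda$ are now reduced closed subschemes of $\Fl$. They have the same $k$-points, so they are equal.
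\end{proof}

\begin{corollary}\label{cor:small}
The scheme $Z_\Lambda^{(\ell)}$ is nonempty, smooth, and projective of pure dimension $t_\Lambda/2-1$. It is connected if $t_\Lambda\le4$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:comparison} and Proposition \ref{prop:closed}, $S_\Lambda$ is the disjoint union of two copies of $Z_\Lambda^{(\ell)}$. Now apply Proposition \ref{prop:S}.
\end{proof}

\subsection{The main result}

Fix $\ell$. If $\Lambda$ has type $2$, then Corollary \ref{cor:small} shows that $Z_\Lambda^{(\ell)}$ is a single point, which we call $z_\Lambda$.

\begin{lemma}\label{lem:boundary}
Every connected component of $Z_\Lambda^{(\ell)}$ contains $z_{\Lambda'}$ for some vertex lattice $\Lambda'\subset\Lambda$ of type $2$.
\end{lemma}

\begin{proof}
We use induction on $t_\Lambda=2d$, and may assume $d>1$. Let $T$ be a connected component. It suffices to show that $T$ meets $Z_{\Lambda'}^{(\ell)}$ for some vertex lattice $\Lambda'\subsetneq\Lambda$, for then $T$ contains a connected component of $Z_{\Lambda'}^{(\ell)}$.

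Suppose that it does not. Use Theorem \ref{thm:comparison} to view $T$ as a component of $S_\Lambda$. Since $\Lambda(\Phi L)=\Lambda(L)$, every point $\sL=L/\Lambda_W^\vee$ of $T$ satisfies $\Lambda(L)=\Lambda$. By Proposition \ref{prop:special}(iii), the rule
\[
\sL\mapsto\sL+\Phi\sL+\dots+\Phi^{d-1}\sL
\]
is then an injective map from $T(k)$ to the set of hyperplanes in $\Omega$ that do not contain a chosen nonzero vector of $\Omega_0$. By \S\ref{sss:AG} it is a morphism. These hyperplanes form an affine space, whereas $T$ is projective of dimension $d-1>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:clifford}(i), the function $\ell(M)$ takes integer values on $\cX$, so $\RZ=\bigsqcup_{\ell\in\Z}\RZ^{(\ell)}$. The element $b$ lies in $J_b(\Q_p)$, and acts on points by $M\mapsto x_3^{-1}wM$. By (\ref{rules}) it induces isomorphisms $\RZ^{(\ell+1)}\iso\RZ^{(\ell)}$.

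Let $\Lambda'$ and $\Lambda''$ be vertex lattices of type $2$, and join them by a chain $(\Lambda_i)$ as in Lemma \ref{lem:chain}. Each $Z_{\Lambda_i}^{(\ell)}$ is nonempty and connected by Corollary \ref{cor:small}, and consecutive ones are nested. Their union is therefore a connected subset of $\RZ^{(\ell)}$ containing $z_{\Lambda'}$ and $z_{\Lambda''}$. If $\Lambda'$ and $\Lambda''$ lie in a vertex lattice $\Lambda$, then so does the chain, and this subset lies in $Z_\Lambda^{(\ell)}$.

Together with Lemma \ref{lem:boundary}, this shows that every $Z_\Lambda^{(\ell)}$ is connected, and that they all lie in one connected component of $\RZ^{(\ell)}$. As they cover $\RZ^{(\ell)}$, we obtain (i). Part (ii) now follows from Theorem \ref{thm:comparison}, Proposition \ref{prop:closed} and Corollary \ref{cor:small}, since $p^\Z\backslash Z_\Lambda\cong Z_\Lambda^{(0)}\sqcup Z_\Lambda^{(1)}$.

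A point $M\in\cX$ lies in $\cX_{\Lambda_1}\cap\cX_{\Lambda_2}$ if and only if $\Lambda(L(M))\subset\Lambda_1\cap\Lambda_2$. If there is such a point, then $\Lambda_1\cap\Lambda_2$ lies between two vertex lattices, and so is a vertex lattice. This proves (iii).

The schemes $Z_\Lambda^{(\ell)}$ with $t_\Lambda=t_{\max}$ form a locally finite closed covering of $\RZ^{(\ell),\red}$. Each is smooth and connected of dimension $t_{\max}/2-1$, and hence irreducible. By (ii) and (iii), the intersection of those attached to two different lattices is empty or has smaller dimension. They are therefore the irreducible components, each occurring once. Finally, Proposition \ref{prop:types} shows that $\Omega_0$, and with it $S_\Lambda$, depends up to isomorphism only on $t_\Lambda$. This proves (iv).
\end{proof}

\end{document}
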